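# A short proof of infinite-time blow-up and its stability in the critical Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dávila, del Pino, Dolbeault, Musso and Wei proved that the planar Keller–Segel system with mass $8\pi$ has a solution that concentrates at scale $c/\sqrt{\log t}$, and that this behaviour is stable under nonradial perturbations. Buseghin and Collot showed that every solution with mass $8\pi$ and finite second moment behaves in this way. We give a short proof of this asymptotic law, with pointwise relative convergence on growing discs. It uses no approximate solution, linearized operator, modulation equation or gluing.

## 1. Introduction

Consider on $\mathbb R^2$ the system

$$
u_t=\nabla\cdot J_u,\qquad J_u=\nabla u-u\nabla v_u,\qquad v_u=-\frac1{2\pi}\log|\cdot|*u. \tag{KS}
$$

Its steady states of mass $8\pi$ are the *bubbles*

$$
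U_{\lambda,\xi}(x)=\frac1{\lambda^2}U\Big(\frac{x-\xi}{\lambda}\Big),\qquad U(y)=\frac8{(1+|y|^2)^2}.
$$

**Theorem 1.** *Let $u_0\ge0$ be bounded, with mass $8\pi$ and finite second moment. Put*

$$
q=\frac1{8\pi}\int x\,u_0,\qquad I=\int|x-q|^2u_0 .
$$

*Then the solution of (KS) with initial datum $u_0$ is global, and $\lambda(t)=(8/\|u(t)\|_\infty)^{1/2}$ satisfies*

$$
\lim_{t\to\infty}\lambda(t)^2\log t=\frac I{8\pi}. \tag{1.1}
$$

*Moreover, for an absolute constant $\kappa>0$, as $t\to\infty$,*

$$
\|u(t)-U_{\lambda(t),q}\|_{1}+\sup_{|x-q|\le t^{\kappa}}\left|\frac{u(x,t)}{U_{\lambda(t),q}(x)}-1\right|=O(t^{-\kappa}). \tag{1.2}
$$

This contains the main theorem of [9], with an explicit datum and neighbourhood. As in that paper, fix $\sigma>1$ and set

$$
\|\varphi\|_{*\sigma}=\|(1+|x|^{4+\sigma})\varphi\|_\infty+\|(1+|x|^{5+\sigma})\nabla\varphi\|_\infty .
$$

**Corollary 2** ([9, Theorem 1.1]). *The radial function $u_0^*=12(1+|x|^2)^{-5/2}$ has mass $8\pi$ and finite second moment. If $\int u_1=8\pi$ and $\|u_1-u_0^*\|_{*\sigma}\le1$, then the solution with datum $u_1$ is global, and*

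$$
u(x,t)=U_{\lambda(t),\xi(t)}(x)\,(1+o(1)),\qquad \lambda(t)=\frac{c}{\sqrt{\log t}}(1+o(1)),\qquad \xi(t)\to q
$$

*as $t\to\infty$, uniformly on bounded sets, for some $c>0$ and $q\in\mathbb R^2$.*

*Proof.* Direct integration gives $\int u_0^*=8\pi$ and $\int|x|^2u_0^*=16\pi$. Since $u_0^*\ge2/(1+|x|^{4+\sigma})$, we have $0<u_1\le C(1+|x|)^{-5}$. Apply Theorem 1 and take $\xi(t)\equiv q$. ∎

### Previous results

Global existence and concentration at mass $8\pi$ were proved by Biler, Karch, Laurençot and Nadzieja [2] for radial data, and by Blanchet, Carrillo and Masmoudi [3] without symmetry. The logarithmic rate was predicted formally; see Chavanis and Sire [7]. Ghoul and Masmoudi [11] constructed solutions with this rate and proved radial stability. Nonradial stability was proved in [9] by inner–outer gluing.

The strongest result I know is that of Buseghin and Collot [5]. They prove (1.1) for all data with mass $8\pi$ and finite second moment, with remainder $O(t^{-1+\varepsilon})$ in $L^1$ and in rescaled $L^\infty$. Their proof combines soliton resolution, $\varepsilon$-regularity, a multiscale analysis of the linearized operator, gluing, and modulation around an approximate solution.

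### What is new

The contribution is the proof. The statement of Theorem 1 follows from [5], whose almost sharp remainder exponent we do not recover. We use only the local Cauchy theory, the free energy identity, the sharp logarithmic Hardy–Littlewood–Sobolev inequality, and textbook Sobolev estimates. Global existence is proved along the way.

The argument has four parts.

1. If the flux $J_w$ is small, then $e^{-v_w/2}$ is almost a quadratic polynomial, so $w$ is pointwise close to a bubble (§3).
2. A Gaussian-truncated second moment satisfies an almost exact identity, for every solution (§4).
3. The dissipation of free energy makes the flux small at all late times, at an algebraic rate (§5). The identity then becomes
$$8\pi\int_0^T\frac{\lambda(T-s)^2}{1+s}\,ds\longrightarrow I .$$
4. An elementary Tauberian lemma turns this into (1.1) (§§6–7).

Because $\lambda$ decays only logarithmically, any algebraic rate suffices in part 3. This is why crude interpolation can replace the linear theory.

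Several ideas are borrowed. The holomorphic Schwarzian attached to Liouville's equation is classical; see [8] for the complex-analytic approach to that equation. Backward Gaussians are the usual weights in parabolic monotonicity formulas [13], and D. Wei [14] used monotonicity formulas to prove global existence for (KS). The symmetrized weak formulation is standard [12]. Extracting a bubble from the dissipation is also the first step of [5], and our decay argument is of Łojasiewicz type.

## 2. Standard facts

Constants are absolute in §§2–3, and may depend on $u_0$ afterwards. Splitting the kernel $|x|^{-1}$ at $|x|=1$ gives

$$
\|\nabla v_f\|_4+\|\nabla v_f\|_\infty\le C(\|f\|_1+\|f\|_\infty). \tag{2.1}
$$

By Plancherel, $\|\nabla^2v_f\|_{H^k}=\|f\|_{H^k}$.

**(a) Local theory** (see [4, 10, 14]). For $u_0$ as in Theorem 1, contraction in $L^1\cap L^\infty$ gives a unique maximal solution on $[0,T^*)$. For $t>0$ it is positive, and is $C^1$ in time with values in every $H^k$. If $T^*<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T^*$. The mass and the centre of mass are conserved. Since the mass is $8\pi$, so is the second moment.

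After a small shift in time and a translation in space, we assume that this regularity holds up to $t=0$ and that

$$
\int u=8\pi,\qquad\int xu=0,\qquad\int|x|^2u=I. \tag{2.2}
$$

**(b) Free energy.** Let $F(f)=\int f\log f-\frac12\int fv_f$. On densities of mass $8\pi$, $F$ is invariant under translations and mass-preserving dilations. The sharp logarithmic Hardy–Littlewood–Sobolev inequality [1, 6] says that $F(f)\ge F(U)$ for such densities, when their entropy and logarithmic moment are finite. Thus

$$
\delta(t):=F(u(t))-F(U)\ge0 .
$$

The free energy identity [10] reads

$$
\delta(s)-\delta(t)=\int_s^t\!\!\int\frac{|J_u|^2}{u},\qquad 0\le s\le t<T^*. \tag{2.3}
$$

We also use that $\int fv_f=\int|\nabla v_f|^2\ge0$ when $f$ is bounded, $(1+|x|)f\in L^1$ and $\int f=0$.

**(c) Smoothing.** Let $w(y,\tau)$ be a solution as in (a) for $-\frac12\le\tau\le0$, with mass $8\pi$ and $0\le w\le16$. Then

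$$
\|J_w\|_{H^{12}}+\|\partial_\tau J_w\|_2\le C\qquad\text{for }-\tfrac14\le\tau\le0 . \tag{2.4}
$$

Indeed, (2.1) and Moser's product estimate give $\|w\nabla v_w\|_{H^k}\le C_k\|w\|_{H^k}$. Hence

$$
\frac d{d\tau}\|w\|_{H^k}^2+\|\nabla w\|_{H^k}^2\le C_k\|w\|_{H^k}^2 .
$$

Starting from $\|w\|_2^2\le128\pi$, induction on $k$ over shrinking intervals bounds every $H^k$ norm of $w$ on $[-\frac14,0]$. The same then holds for $J_w$ and $w_\tau$. Finally, $\partial_\tau\nabla v_w=\nabla(-\Delta)^{-1}\nabla\cdot J_w$ has $L^2$ norm at most $\|J_w\|_2$. This gives (2.4).

## 3. Small flux forces a bubble

**Lemma 3.** *There are absolute constants $R_0,C$ with the following property. Let $w\ge0$ belong to every $H^k$, have mass $8\pi$ and finite second moment, and satisfy $\max w=w(0)=8$. If $R\ge R_0$ and $\|J_w\|_{H^3}\le R^{-10}$, then*

$$
\sup_{|y|\le R}\left|\frac{w(y)}{U(y)}-1\right|+\|w-U\|_1\le CR^{-2}.
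$$

*Proof.* Write $v=v_w$, $J=J_w$ and $\partial=\frac12(\partial_1-i\partial_2)$, so that $\partial\bar\partial v=-w/4$. Define

$$
j=\partial w-w\,\partial v=\tfrac12(J_1-iJ_2),\qquad S=\partial^2v-\tfrac12(\partial v)^2,\qquad\psi=e^{(v(0)-v)/2}.
$$

Direct differentiation gives

$$
\bar\partial S=-\tfrac14j,\qquad\partial^2\psi=-\tfrac12S\psi,\qquad\partial\Delta\psi=\big(\tfrac12j+S\,\bar\partial v\big)\psi,\qquad\nabla(w\psi^2)=\psi^2J. \tag{3.1}
$$

The third identity is $4\bar\partial$ applied to the second.

By (2.1), $\|\nabla v\|_\infty+\|S\|_2\le C$. By Sobolev embedding, $\|J\|_\infty\le CR^{-10}$. Agmon's inequality and Plancherel give

$$
\|S\|_\infty^2\le C\|S\|_2\|\nabla^2S\|_2\le C\|\nabla\bar\partial S\|_2\le CR^{-10}.
$$

Since $|y-x|/|x|\le(1+|y|)\max(1,|x|^{-1})$,

$$
v(0)-v(y)=\frac1{2\pi}\int\log\frac{|y-x|}{|x|}\,w(x)\,dx\le4\log(1+|y|)+C .
$$

Thus $\psi\le CR^2$ on the disc $B_R$, and (3.1) gives

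$$
|\partial^2\psi|+|\nabla\Delta\psi|\le CR^{-3},\qquad|\nabla(w\psi^2)|\le CR^{-6}\qquad\text{on }B_R. \tag{3.2}
$$

At the origin $\nabla w=0$, so $\nabla v(0)=-J(0)/8$. Since $\Delta\psi=(\frac12w+\frac14|\nabla v|^2)\psi$, we get

$$
\psi(0)=1,\qquad\nabla\psi(0)=O(R^{-10}),\qquad\Delta\psi(0)=4+O(R^{-20}).
$$

Now $4\partial^2\psi=\psi_{11}-\psi_{22}-2i\psi_{12}$ controls the trace-free part of the Hessian. Therefore (3.2) implies $\nabla^2\psi=2\,\mathrm{Id}+O(R^{-2})$ on $B_R$. Integrating from the origin, we find on $B_R$ that

$$
\psi=(1+|y|^2)(1+O(R^{-2})),\qquad w\psi^2=8+O(R^{-5}).
$$

This proves the pointwise bound. The masses of $w$ and $U$ agree, so

$$
\|w-U\|_1=2\int(U-w)_+\le CR^{-2}+2\int_{|y|>R}U\le CR^{-2}.\qquad∎
$$

## 4. A Gaussian moment identity

For $x\ne y$, let $d(x,y)=|x_1y_2-x_2y_1|/|x-y|$. This is the distance from the origin to the line through $x$ and $y$, so $d\le\min(|x|,|y|)$. Define

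$$
Q(f)=\iint d(x,y)^2f(x)f(y)\,dx\,dy .
$$

By (2.2), $0\le Q(u)\le8\pi I$.

Write $p=|x|^2$ and $r=|y|^2$. Lagrange's identity for the vectors $x+y$ and $x-y$ gives

$$
\frac{(p-r)^2}{|x-y|^2}=p+r+2x\cdot y-4d^2. \tag{4.1}
$$

The Poisson kernel $|p-r|/|x-y|^2$ has mean $1$ over the angle between $x$ and $y$. By (4.1), the angular mean of $d^2$ is therefore $\frac12\min(p,r)$. Hence

$$
Q(U_{\lambda,0})=\frac12\int_0^\infty\Big(\int_{|x|^2>s}U_{\lambda,0}\Big)^2ds=\frac12\int_0^\infty\Big(\frac{8\pi\lambda^2}{\lambda^2+s}\Big)^2ds=32\pi^2\lambda^2. \tag{4.2}
$$

Let $\phi_s(x)=4s\,(1-e^{-|x|^2/4s})$. Then $0\le\phi_s\le|x|^2$, and $\phi_s\to|x|^2$ as $s\to\infty$. In particular, $\int\phi_su_0\to I$.

**Lemma 4.** *For all $L>0$ and $0<T<T^*$,*

$$
\left|\int\phi_{T+L}\,u_0-\int\phi_L\,u(T)-\frac1{4\pi}\int_0^T\frac{Q(u(t))}{T+L-t}\,dt\right|\le\frac{I^2}L .
$$

*Proof.* Put $s=T+L-t$, $\phi=\phi_s$, $a=1/(4s)$ and $h(p)=1-e^{-ap}$. Let

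$$
m(p,r)=\frac{h(p)-h(r)}{p-r}=\int_0^1h'\big(zp+(1-z)r\big)\,dz .
$$

Then $m(0,0)=a$, $h(p)=p\,m(p,0)$, and $|\partial_pm|,|\partial_rm|\le a^2/2$.

Testing (KS) with $\phi$ and symmetrizing gives

$$
\frac d{dt}\int\phi u=\int(\phi_t+\Delta\phi)u-\frac1{4\pi}\iint\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2}\,u(x)u(y).
$$

Here $\phi_t+\Delta\phi=4-8h(p)$. Since $\nabla\phi=2x(1-h(p))$, the quotient in the double integral equals

$$
2-h(p)-h(r)-m(p,r)\frac{(p-r)^2}{|x-y|^2}.
$$

Because the mass is $8\pi$, the single integral equals $\frac1{4\pi}\iint(2-2h(p)-2h(r))\,u(x)u(y)$. Using (4.1), and writing $m=m(p,r)$, we obtain

$$
\frac d{dt}\int\phi u=-\frac1{4\pi}\iint k\,u(x)u(y),\qquad k=h(p)+h(r)-m\,(p+r+2x\cdot y-4d^2).
$$

Decompose the kernel as

$$
k=4ad^2-2x\cdot y\,\big[m(p,0)+m(0,r)-a\big]+k_1+k_2+k_3,
$$

where

$$
\begin{aligned}
k_1&=p\,[m(p,0)-m]+r\,[m(0,r)-m],\\
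k_2&=4(m-a)\,d^2,\\
k_3&=-2x\cdot y\,\big[m-m(p,0)-m(0,r)+a\big].
\end{aligned}
$$

The second term of the decomposition integrates to zero, because $\int xu=0$.

The derivative bounds on $m$ control the three remainders:

- They give $|k_1|\le a^2pr$ directly.
- We have $|m-a|\le a^2\max(p,r)$ and $d^2\le\min(p,r)$, so $|k_2|\le4a^2pr$.
- The bracket in $k_3$ has modulus at most $a^2\min(p,r)\le a^2\sqrt{pr}$, so $|k_3|\le2a^2pr$.

Consequently

$$
\left|\frac d{dt}\int\phi u+\frac{Q(u)}{4\pi s}\right|\le\frac{7a^2I^2}{4\pi}\le\frac{I^2}{s^2}.
$$

Integrate over $0\le t\le T$. ∎

## 5. The solution is a slowly varying bubble

Set $\mu(t)=\lambda(t)^2=8/\|u(t)\|_\infty$, and let $\xi(t)$ be any maximum point of $u(t)$. The function $\mu$ is locally Lipschitz, and

$$
|\mu'|\le\tfrac18\mu^2\|u_t\|_\infty\quad\text{a.e.} \tag{5.1}
$$

The right side is continuous in $t$. By Chebyshev's inequality, the disc $|x|^2\le I/(4\pi)$ carries mass at least $4\pi$. Hence $\mu\le I/(2\pi)$.

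Let $b(t)=t-\mu(t)$. Then $b(t)\to T^*$ as $t\to T^*$. If $T^*=\infty$, this holds because $\mu$ is bounded. If $T^*<\infty$, it holds because $\mu\to0$. Since $\delta$ is monotone and bounded,

$$
\eta(t):=\delta(b(t))-\delta(t)\longrightarrow0\qquad\text{as }t\to T^*.
$$

The quantity $\eta(t)$ is the energy dissipated during the last unit of rescaled time.

**Proposition 5.** *There is $t_1<T^*$ such that $b\ge0$ on $[t_1,T^*)$ and the following estimates hold there:*

$$
|\mu'|\le C\eta^{1/4}\quad\text{a.e.}, \tag{5.2}
$$

$$
\|u-U_{\lambda,\xi}\|_1+\sup_{|x-\xi|\le c\lambda\eta^{-1/40}}\left|\frac u{U_{\lambda,\xi}}-1\right|\le C\eta^{1/20}, \tag{5.3}
$$

$$
|\xi|+|Q(u)-32\pi^2\mu|\le C\eta^{1/60}, \tag{5.4}
$$

$$
\mu\,\delta^{21}\le C\eta. \tag{5.5}
$$

*Proof.* Call $t$ a *record time* if $b(s)\le b(t)$ for all $s\in[0,t]$. The record times form a closed subset of $[0,T^*)$. They accumulate at $T^*$, since $b<T^*$ and $b\to T^*$. Choose a record time $t_1$ so late that $b\ge0$ and $\eta$ is sufficiently small on $[t_1,T^*)$.

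*Step 1: the flux is small at record times.* Let $t\ge t_1$ be a record time. For $s\le t$ we have $\mu(s)\ge\mu(t)-(t-s)$. Therefore the rescaled solution

$$
w(y,\tau)=\mu(t)\,u\big(\xi(t)+\lambda(t)y,\ t+\mu(t)\tau\big)
$$

satisfies $w\le16$ for $-\frac12\le\tau\le0$. Also $\max w(\cdot,0)=w(0,0)=8$.

Let $g(\tau)=\|J_w(\tau)\|_2$. The integral in (2.3) is scale invariant, so $\int_{-1/4}^0g^2\le16\eta(t)$. By (2.4), $g$ is bounded and Lipschitz with absolute constants. It thus stays above $g(0)/2$ for a time at least $c\,g(0)$, which gives $g(0)^3\le C\eta(t)$. By interpolation,

$$
\|J_w(0)\|_{H^3}\le C\|J_w(0)\|_2^{3/4}\|J_w(0)\|_{H^{12}}^{1/4}\le C\eta(t)^{1/4}. \tag{5.6}
$$

In particular,

$$
\mu(t)^2\|u_t(t)\|_\infty=\|\nabla\cdot J_w(0)\|_\infty\le C\eta(t)^{1/4}\le1. \tag{5.7}
$$

*Step 2: every $t\ge t_1$ is a record time.* By (5.1), (5.7) and continuity, $b$ is increasing near each record time $t\ge t_1$. So all slightly later times are also record times. Since the set of record times is closed, it contains $[t_1,T^*)$.

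Now (5.1) and (5.7) give (5.2). Estimate (5.3) follows from (5.6) and Lemma 3 with $R=c\eta^{-1/40}$. (If $\eta=0$, let $R\to\infty$.)

*Step 3: proof of (5.4).* Write $V=U_{\lambda,\xi}$. It has mass $4\pi$ in $B_\lambda(\xi)$, so by (5.3), $u$ has mass at least $\pi$ there. As $\lambda$ is bounded, (2.2) shows that $\xi$ is bounded. Thus $\int|x|^{3/2}(u+V)\le C$, and Hölder's inequality gives

$$
\int|x|\,|u-V|\le C\|u-V\|_1^{1/3}\le C\eta^{1/60}.
$$

This bounds $8\pi\xi=\int x(V-u)$. Since $d^2\le|x||y|$, it also gives

$$
|Q(u)-Q(V)|\le\int|x|\,|u-V|\int|y|\,(u+V)\le C\eta^{1/60}.
$$

Translating a line by $\xi$ changes its distance from the origin by at most $|\xi|$. Therefore $|Q(V)^{1/2}-Q(U_{\lambda,0})^{1/2}|\le8\pi|\xi|$. Together with (4.2), this proves (5.4).

*Step 4: proof of (5.5).* Write $w=w(\cdot,0)$. Since $v_U=\log(U/8)$ and $\int(w-U)=0$, the facts in §2(b) give

$$
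\delta=F(w)-F(U)=\int w\log\frac wU-\frac12\int(w-U)\,v_{w-U}\le\int w\log\frac wU .
$$

Where $w\le U$, the last integrand is nonpositive. Where $w>U$, we have $U\log(w/U)\le w-U$ and $w/U\le(1+|y|^2)^2$. Hence

$$
w\log\frac wU\le(w-U)_+\big(1+2\log(1+|y|^2)\big)\le C(w-U)_+(1+|y|^2)^{1/21}.
$$

Also $\int(1+|y|^2)w=8\pi+(I+8\pi|\xi|^2)/\mu\le C/\mu$. By Hölder's inequality and (5.3),

$$
\delta^{21}\le C\|w-U\|_1^{20}\int(1+|y|^2)w\le\frac{C\eta}\mu.\qquad∎
$$

The function $\phi_L$ is bounded and continuous, and vanishes at the origin. So (5.3) and (5.4) have the following consequence:

$$
\text{if }\mu(t)\to0\text{ as }t\to T^*,\text{ then }\int\phi_L\,u(t)\to0\text{ for every }L>0. \tag{5.8}
$$

**Proposition 6.** *The solution is global, and $\eta(t)\le Ct^{-1/21}$ for large $t$.*

*Proof.* Suppose $T^*<\infty$. Then $\mu\to0$. Let $T\to T^*$ in Lemma 4, and use (5.8) and $Q(u)\le8\pi I$. This gives

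$$
\int\phi_{T^*+L}\,u_0\le\frac{2IT^*+I^2}L .
$$

Letting $L\to\infty$ yields $I\le0$, a contradiction.

Now fix $T\ge2t_1$. Set $T_0=T$ and $T_{n+1}=b(T_n)$, and stop at the first $N$ with $T_N<T/2$. Such an $N$ exists, because $\mu$ has a positive minimum on $[T/2,T]$. Sum (5.5) over these times. Since $\delta(T_n)\ge\delta(T)$,

$$
\frac T2\,\delta(T)^{21}\le\sum_{n<N}\mu(T_n)\,\delta(T_n)^{21}\le C\sum_{n<N}\big(\delta(T_{n+1})-\delta(T_n)\big)\le C\delta(0).
$$

Thus $\delta(T)\le CT^{-1/21}$. Finally, $\eta(t)\le\delta(t-I/(2\pi))$ for large $t$. ∎

## 6. A Tauberian lemma

**Lemma 7.** *Let $\mu$ be continuous on $[0,\infty)$ and tend to $0$ at infinity. Suppose that*

$$
\Phi(T):=\int_0^T\frac{\mu(T-s)}{1+s}\,ds\longrightarrow A\in\mathbb R\qquad\text{as }T\to\infty.
$$

*Then, for every $\beta\in(0,1)$,*

$$
f_T(\beta):=\frac{\log T}{T^\beta}\int_0^{T^\beta}\mu(T-s)\,ds\longrightarrow A .
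$$

*Proof.* Extend $\mu$ by zero to negative times. Let $T>1$ and $L=T^\beta$. Fubini's theorem gives the two identities

$$
\frac1L\int_{T-L}^T\Phi=\int_0^\infty\mu(T-Lz)\,W(z)\,dz,
$$

$$
\beta f_T(\beta)+\int_\beta^1f_T(\alpha)\,d\alpha+\frac1T\int_0^T\mu=\int_0^\infty\mu(T-Lz)\,\widetilde W(z)\,dz,
$$

where

$$
W(z)=\log\frac{1+Lz}{1+L(z-1)_+},\qquad\widetilde W(z)=\begin{cases}1+\log L,&z<1,\\ 1/z,&z>1.\end{cases}
$$

For the second identity, substitute $\ell=T^\alpha$ to get

$$
\int_\beta^1f_T(\alpha)\,d\alpha=\int_0^T\mu(T-s)\Big(\frac1{\max(s,L)}-\frac1T\Big)ds .
$$

For $z<1$, we have $|W-\widetilde W|=|\log(z+L^{-1})-1|\le1+|\log z|$. For $z>1$, both kernels lie between $\log\frac{z+1}z$ and $\log\frac z{z-1}$, so $|W-\widetilde W|\le\log\frac{z^2}{z^2-1}$. Thus $|W-\widetilde W|$ has an integrable majorant independent of $L\ge1$.

It follows that

$$
\varepsilon_T(\beta):=\beta f_T(\beta)+\int_\beta^1f_T(\alpha)\,d\alpha-A
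$$

is bounded uniformly in $T$ and $\beta$. For fixed $\beta\in(0,1)$ and $z>0$, we have $\mu(T-Lz)\to0$. Dominated convergence therefore gives $\varepsilon_T(\beta)\to0$.

Put $Y(\beta)=\int_\beta^1(f_T-A)$. Then $Y-\beta Y'=\varepsilon_T$ and $Y(1)=0$, so $Y(\beta)=\beta\int_\beta^1\varepsilon_T(\alpha)\alpha^{-2}d\alpha$. Hence, again by dominated convergence,

$$
f_T(\beta)-A=\frac{\varepsilon_T(\beta)}\beta-\int_\beta^1\frac{\varepsilon_T(\alpha)}{\alpha^2}\,d\alpha\longrightarrow0.\qquad∎
$$

## 7. Proof of Theorem 1

Global existence is part of Proposition 6. Put $\kappa=1/2520$, so that $2\kappa=\frac1{21}\cdot\frac1{60}$. For large $t$, Propositions 5 and 6 give

$$
|\mu'|\le Ct^{-2\kappa}\ \text{ a.e.},\qquad|\xi|+|Q(u)-32\pi^2\mu|\le Ct^{-2\kappa}. \tag{7.1}
$$

In particular,

$$
\mu(T-s)=\mu(T)+O(T^{-\kappa})\qquad\text{for }0\le s\le T^\kappa. \tag{7.2}
$$

Insert (7.1) into Lemma 4. Both $Q(u)$ and $\mu$ are bounded, and $\int_0^T(1+t)^{-2\kappa}(1+T-t)^{-1}dt\to0$. So, for each fixed $L\ge1$,

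$$
\limsup_{T\to\infty}\left|I-\int\phi_L\,u(T)-8\pi\int_0^T\frac{\mu(T-s)}{L+s}\,ds\right|\le\frac{I^2}L. \tag{7.3}
$$

*The scale tends to zero.* Let $\Phi$ be as in Lemma 7. Since $\phi_1\ge0$, taking $L=1$ in (7.3) shows that $\Phi$ is bounded. By (7.2),

$$
\Phi(T)\ge\kappa\,\mu(T)\log T-o(1).
$$

Hence $\mu(T)\to0$.

*The rate.* By (5.8), we now have $\int\phi_Lu(T)\to0$. The function $\frac1{1+s}-\frac1{L+s}$ is integrable on $(0,\infty)$, so replacing $L+s$ by $1+s$ in (7.3) changes the integral by $o(1)$. Thus

$$
\limsup_{T\to\infty}|I-8\pi\Phi(T)|\le\frac{I^2}L\qquad\text{for every }L\ge1.
$$

Therefore $\Phi(T)\to I/(8\pi)$. Lemma 7 with $\beta=\kappa$, together with (7.2), gives

$$
\mu(T)\log T=f_T(\kappa)+o(1)\longrightarrow\frac I{8\pi}.
$$

This is (1.1).

*The profile.* By Proposition 6 and (1.1), the error in (5.3) is $O(t^{-1/420})$, and the disc there has radius at least $c\,t^{1/840}/\sqrt{\log t}$. For large $t$, this disc contains $\{|x|\le t^\kappa\}$. Finally, $|\nabla\log U_{\lambda,0}|\le2/\lambda$, so (7.1) gives

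$$
\frac{U_{\lambda,\xi}}{U_{\lambda,0}}=1+O\big(t^{-2\kappa}\sqrt{\log t}\big)\qquad\text{uniformly on }\mathbb R^2 .
$$

We may therefore replace $\xi$ by $0$, which is the centre of mass $q$ in the normalization (2.2). This proves (1.2). ∎
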